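\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title[Class and breadth]{The asymptotic class-breadth problem for $p$-groups of bounded derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group of class $c$ whose largest conjugacy class has $p^b$ elements. Leedham-Green, Neumann and Wiegold proved that $c\leq \frac{p}{p-1}b+1$, and that $c\leq b+1$ if $G$ is metabelian. Their conjecture that the second inequality always holds is false, and it is not known whether the coefficient $1$ is at least asymptotically correct. We prove that it is correct for every prime and every fixed derived length: for such groups $c\leq b+o(b)$. The same estimate holds for the length of the lower central series of a finite module in terms of the codimensions of the fixed spaces of single elements. For modules we show that the error can be of order $\sqrt b$ even when the group is metabelian.
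\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group of nilpotency class $c$. The {\it breadth} of an element $x\in G$ is $\log_p|G:C_G(x)|$, and the breadth $b$ of $G$ is the largest breadth of an element. Leedham-Green, Neumann and Wiegold \cite{LNW} proved in 1969 that
$$c\leq \frac{p}{p-1}\,b+1,$$
and they conjectured that $c\leq b+1$. They verified this {\it class-breadth conjecture} for metabelian groups and for groups that are not covered by their two-step centralizers. It also holds if $b\leq p+1$ \cite{Gal} or $b\leq 4$ \cite{Mac}. However, Felsch, Neub\"user and Plesken \cite{FNP} found $2$-groups in which $c-b$ is arbitrarily large. Eick, Newman and O'Brien \cite{ENO} gave a further counterexample and disproved the analogue for Lie algebras over every finite field. See \cite{Sku} for recent work on odd primes. As for upper bounds, Cartwright \cite{Car} proved that $c\leq\frac53b+1$, which improves the bound above when $p=2$.

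The counterexamples leave open whether the conjecture is asymptotically true, that is, whether $c\leq b+o(b)$. As far as we know, no coefficient smaller than $\min\{p/(p-1),5/3\}$ has been obtained even for groups of derived length $3$. Our first main result settles the asymptotic problem for every fixed derived length.

\medskip

{\noindent}{\bf Theorem A.} {\it For each prime $p$, positive integer $k$ and real number $\varepsilon>0$ there is a constant $C$ such that every finite $p$-group of derived length at most $k$, class $c$ and breadth $b$ satisfies
$$c\leq(1+\varepsilon)\,b+C.$$}

The coefficient $1$ is best possible, since there are metabelian groups of every class with $c=b+1$ (Example~\ref{cyclotomic}). No restriction is placed on the exponent or on the number of generators. We do not settle the problem for groups of unbounded derived length. Our proof uses compactness and gives no explicit value for $C$.

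Theorem A can be read as a statement about small centralizers (see Corollary~\ref{centralizer}).

\medskip

{\noindent}{\bf Corollary.} {\it For fixed $p$ and $k$, every finite $p$-group of derived length at most $k$, class $c$ and order $p^{c+r}$ has an element whose centralizer has order at most $p^{r+o(c)}$.}

\medskip

Our second main result is the corresponding estimate for modules.

\medskip

{\noindent}{\bf Theorem B.} {\it For each $p$, $k$ and $\varepsilon>0$ there is a constant $C$ with the following property. Let a finite $p$-group $G$ of derived length at most $k$ act on a finite abelian $p$-group $V$, and suppose $|V:C_V(x)|\leq p^b$ for all $x\in G$. If the $n$-fold commutator $[V,G,\ldots,G]$ is nonzero, then $n\leq(1+\varepsilon)b+C$.}

\medskip

One cannot take $\varepsilon=0$ in Theorem B, even for metabelian groups (Example~\ref{root}), and the analogue for Lie algebras over $\F_p$ is false (Example~\ref{Lie}).

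The obstacle in both theorems is that a $p$-group can be a union of $p+1$ proper subgroups, so that no element need be generic. We pass to a limit in which an abelian normal subgroup acts through a one-dimensional Noetherian ring. The elements to be avoided then lie in one subgroup for each branch of this ring, and in characteristic $p$ these subgroups have infinite index. Together with an induction on the derived length, this handles sections of exponent $p$. When $p$-th powers reach the bottom of the lower central series, a separate $p$-adic argument is needed.

\medskip

{\it Notation.} The prime $p$ is fixed, and all constants may depend on it. The letter $G$ denotes a finite $p$-group, and $I=I_G$ is the augmentation ideal of $\Z G$; we use the same notation for other groups. A {\it $G$-module} is a finite abelian $p$-group $V$ with an action of $G$. It is {\it elementary} if $pV=0$. We write $V[p^j]$ for the kernel of $p^j$ on $V$, and $H^q$ for the subgroup generated by the $q$-th powers in a group $H$. If $G$ acts on a finite $p$-group $N$, we set $N_0=N$ and $N_{i+1}=[N_i,G]$, and we let $\ell(N)$ be the least $i$ with $N_i=1$. We also set
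$$b_N(x)=\log_p|N:C_N(x)|,\qquad b(N)=\max_{x\in G}b_N(x).$$
For $G$ acting on itself by conjugation, $\ell(G)$ and $b(G)$ are the class and the breadth. For a module $V$, the number $\ell(V)$ is the least $i$ with $I^iV=0$, and $b_V(x)=\log_p|(x-1)V|$.

\section{Preliminaries}

This section contains the three tools used in the next one: Lemma~\ref{block} on elementary modules for abelian groups, Lemma~\ref{speed} on modules of large exponent, and Lemma~\ref{linear}, which replaces a power subgroup by a module. We begin with two standard facts, the second of which is the averaging argument of \cite{LNW}.

\begin{lemma}\label{basic}
Let $G$ act on a finite $p$-group $N$.
\begin{enumerate}[$(1)$]
\item If $W_1,\ldots,W_q$ are distinct factors of a chain of $G$-invariant normal subgroups of $N$, then $\sum_i b_{W_i}(x)\leq b_N(x)$ for all $x\in G$.
\item If $N=V$ is a $G$-module, then $\ell(V)\leq 2b(V)+1$.
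\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the inequality $|C_H(x)|\leq|C_{H/K}(x)|\,|C_K(x)|$. For (2), let $0\leq i\leq\ell(V)-2$. The elements that act trivially on $I^iV/I^{i+2}V$ form a proper subgroup of $G$. Hence some $x$ acts nontrivially for at least half of these $i$. For each such $i$, the group $(x-1)V$ has an element in $I^{i+1}V\setminus I^{i+2}V$. Thus $b_V(x)\geq(\ell(V)-1)/2$.
\end{proof}

In the next three lemmas, $A$ is a finite abelian $p$-group, $M$ is an elementary $A$-module, and $\operatorname{gr}_tM=I_A^tM/I_A^{t+1}M$ is the $t$-th {\it layer} of $M$. The first proof begins with a familiar argument on spaces of matrices of bounded rank; compare \cite{Mes}.

\begin{lemma}\label{layers}
Let $r\geq1$ and $t\geq r^2+r^3$ be integers. If for each $a\in A$ the map $\operatorname{gr}_tM\to\operatorname{gr}_{t+1}M$ induced by $a-1$ has rank at most $r$, then $\dim\operatorname{gr}_uM\leq r^2+r^3$ for all $u>t$.
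\end{lemma}

\begin{proof}
The operators of degree one on $\operatorname{gr}M=\bigoplus_u\operatorname{gr}_uM$ induced by the elements $a-1$ form an $\F_p$-space $\mathcal L$ of commuting operators. They generate $\operatorname{gr}M$ from $\operatorname{gr}_0M$. Put $E=\operatorname{gr}_tM$. Choose $y_1,\ldots,y_s\in\mathcal L$ and $m_1,\ldots,m_s\in E$, with $s$ maximal, such that
$$y_jm_i=0\ \text{ for } j<i,\qquad y_im_i\notin\sum_{j<i}y_jE.$$
Let $\lambda_i$ be a linear form on $\operatorname{gr}_{t+1}M$ that kills $\sum_{j<i}y_jE$ and has $\lambda_i(y_im_i)=1$. Then $\lambda_u(y_jm_v)=0$ whenever $j<\max\{u,v\}$. For $y=\sum_j\xi_jy_j$, let $\Delta_i$ be the determinant of $(\lambda_u(ym_v))_{u,v\geq i}$, with $\Delta_{s+1}=1$. Then $\Delta_i-\xi_i\Delta_{i+1}$ depends only on $\xi_{i+1},\ldots,\xi_s$. We can therefore choose $\xi_s,\ldots,\xi_1$ in turn so that every $\Delta_i$ is nonzero. Hence $s\leq r$.

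The common kernel $U$ of $y_1,\ldots,y_s$ on $E$ has codimension at most $r^2$. By the maximality of $s$, we have $\mathcal LU\subseteq\sum_jy_jE$, a space of dimension at most $r^2$. Moreover, $E/U$ is spanned by at most $r^2$ elements $zm$ with $z\in\mathcal L$ and $m\in\operatorname{gr}_{t-1}M$, and $\mathcal Lzm\subseteq zE$ by commutativity. Thus $\dim\operatorname{gr}_{t+1}M\leq r^2+r^3$.

Finally, $\operatorname{gr}M$ has a filtration whose factors are cyclic graded modules over a polynomial ring, generated in degree zero. By Macaulay's theorem \cite[Theorem~4.2.10]{BH}, the Hilbert function $H$ of such a factor satisfies $H(u+1)\leq H(u)$ whenever $H(u)\leq u$. So the dimensions of the layers do not increase from degree $t+1$ on.
\end{proof}

\begin{lemma}\label{branches}
Given $w$ and $\varepsilon>0$, there is a constant $C$ with the following property. If every layer of $M$ has dimension at most $w$, then $\dim M/(a-1)M\leq C$ for a proportion at least $1-\varepsilon$ of the elements $a\in A$.
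\end{lemma}

\begin{proof}
Suppose not. For each $n$ there is then a pair $(A,M)$, with layers of dimension at most $w$, in which a proportion greater than $\varepsilon$ of the elements $a$ satisfy $\dim M/(a-1)M>wn$. For these $a$ we have $I_A^nM\not\subseteq(a-1)M$. By Nakayama's Lemma,
\begin{equation}\label{bad}
I_A^tM\not\subseteq(a-1)M+I_A^{t+1}M
\end{equation}
for all $t\leq n$. Condition (\ref{bad}) depends only on the $t$-th truncation of the pair, by which we mean the module $M/I_A^{t+1}M$ together with the group induced on it by $A$. For each $t$ there are only finitely many truncations up to isomorphism.

By K\"onig's Lemma we obtain pairs $(A^{[t]},M^{[t]})$, each the truncation of the next, such that (\ref{bad}) holds for a proportion greater than $\varepsilon$ of $A^{[t]}$. From now on $A$ and $M$ denote the inverse limits. Condition (\ref{bad}) for $t+1$ implies the condition for $t$. Hence the set of $a\in A$ that satisfy it in every $M^{[t]}$ has Haar measure at least $\varepsilon$. For such $a$ the orders of the modules $M^{[t]}/(a-1)M^{[t]}$ strictly increase, so $M/(a-1)M$ is infinite. We show that, on the contrary, it is finite for almost all $a$.

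Filter $M$ by the kernels of the maps to the $M^{[t]}$. An operator of degree one induced by some $a-1$ on the associated graded module is determined by its effect in degree zero. So there are finitely many such operators, induced by $a_1,\ldots,a_d$, say. Let $S=\F_p[[X_1,\ldots,X_d]]$, with maximal ideal $\n$, act on $M$ by $X_i\mapsto a_i-1$. Since $M$ is complete, it is a finitely generated $S$-module and its filtration is the $\n$-adic one. Its Hilbert function is bounded by $w$, so it has Krull dimension at most one.

Let $R$ be the $S$-subalgebra of $\operatorname{End}_S(M)$ generated by $A$. It is commutative, finite over $S$, and of dimension at most one. Thus it has only finitely many primes $\p$ with $\dim R/\p=1$. For each of them,
$$A_\p=\{a\in A: a-1\in\p\}$$
is a subgroup of $A$, and it is closed because $\p$ is compact. Since $R/\n R$ is finite, there is an $i$ with $a_i-1\notin\p$. Then $a_i^{p^j}-1=(a_i-1)^{p^j}\notin\p$ for all $j$. Hence $A_\p$ has infinite index in the pro-$p$ group $A$, and so it has measure zero. If $a$ lies in none of the $A_\p$, then $R/(a-1)R$ has dimension zero and is therefore finite. So $M/(a-1)M$ is finite for almost all $a$, a contradiction.
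\end{proof}

\begin{lemma}\label{block}
Given $K,L\geq1$, a power $P$ of $p$ and $0<\varepsilon<1$, there is a positive integer $F$ with the following property. If $I_A^FM=0$ and the mean of $b_M(a)$ over $a\in A$ is at most $KF$, then the mean of $b_M(a^P)$ is at least
$$\sum_{t<F}\min\{\dim\operatorname{gr}_tM,\,L\}-\varepsilon F.$$
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/(4L)$, $r=\lceil4K/\eta\rceil$ and $w=r^2+r^3$. Let $C$ be given by Lemma~\ref{branches} for $w$ and $\eta$. Choose $F$ with $\eta F\geq w$ and $\eta LF\geq L+PC$. Let $D$ denote the sum in the statement, so that $D\leq LF$.

The ranks of the maps $\operatorname{gr}_tM\to\operatorname{gr}_{t+1}M$ induced by $a-1$ add up to at most $b_M(a)$. The interval $[\eta F,2\eta F]$ contains at least $\eta F/2$ integers, so for some $t$ in it the mean rank is at most $2K/\eta$. These maps form an additive group. Writing $y=(y+z)-z$ and averaging over $z$, we see that each of them has rank at most $r$.

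By Lemma~\ref{layers}, all layers of $M'=I_A^{t+1}M$ have dimension at most $w$. Since $a^P-1=(a-1)^P$ on $M$, Lemma~\ref{branches} gives $\dim M'/(a^P-1)M'\leq PC$ for a proportion at least $1-\eta$ of the elements $a$. For these,
$$b_M(a^P)\geq\dim M'-PC\geq D-(2\eta F+1)L-PC\geq D-3\eta LF.$$
The mean is therefore at least $D-4\eta LF=D-\varepsilon F$.
\end{proof}

We turn to characteristic zero. We use twice the fact that a torsion-free $\Z_p$-module of finite rank is the direct sum of a divisible module and a free module \cite[Theorem~20]{Kap}. The invariant $\sigma$ in the next proof is a form of the joint spectral radius, and the first step is the usual reduction of that invariant to diagonal blocks.

\begin{lemma}\label{lattice}
Let a soluble group $\Gamma$ act linearly on a torsion-free $\Z_p$-module $X$, and let $I=I_\Gamma$. Suppose that some power of $I$ maps $X$ into $pX$, and that $(\gamma-1)X$ has rank at most $\rho$ for all $\gamma\in\Gamma$. Then for each $\varepsilon>0$ there are positive integers $n$ and $s$ with $n<(\rho+\varepsilon)s$ and $I^nX\subseteq p^sX$.
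\end{lemma}

\begin{proof}
We may assume that $\rho$ is an integer. Let $\sigma(X)$ be the infimum of $n/s$ over the pairs with $I^nX\subseteq p^sX$. We must show that $\sigma(X)\leq\rho$.

Let $X'$ be an invariant submodule with $X/X'$ torsion-free. The hypotheses pass to $X'$ and $X/X'$. If $I^nX\subseteq p^sX+X'$ and $I^nX'\subseteq p^sX'$, then by induction
$$I^{(t+1)n}X\subseteq p^{(t+1)s}X+p^{ts}X'\subseteq p^{ts}X$$
for all $t$. Since a pair $(n,s)$ may be replaced by a multiple, this gives $\sigma(X)\leq\max\{\sigma(X'),\sigma(X/X')\}$.

We claim that $B=\Q_p\otimes X$ has a finite series of invariant subspaces in which each factor has trivial action or is irreducible of finite dimension. We use induction on the derived length of $\Gamma$. Let $A$ be the last nontrivial term of the derived series. If $A_0\leq A$ is finitely generated, then $I_{A_0}B$ has finite dimension. Put $B(A_0)=\bigcap_tI_{A_0}^tB$. After extension of scalars, this is the sum of the generalized eigenspaces for the nontrivial characters of $A_0$. The kernel of each such character lies in a proper subgroup of finite index in $A_0$. Hence some element of $A_0$ is nontrivial on at least half of these characters, counted with multiplicity, and so $\dim B(A_0)\leq2\rho$.

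The spaces $B(A_0)$ increase with $A_0$. There is thus a largest one, $B'$, and it is $\Gamma$-invariant. On $B/B'$ each operator $a-1$ with $a\in A$ is nilpotent of rank at most $\rho$. The operators $\log a$ on $B/B'$ commute, form an additive group, and satisfy $(\log a)^{\rho+1}=0$. By polarization, every product of $\rho+1$ of them is zero. Hence $I_A^{\rho+1}(B/B')=0$. The claim follows by applying the induction hypothesis to $\Gamma/A$ and the factors of the $I_A$-adic series of $B/B'$.

Intersecting this series with $X$, we reduce to the case of a single factor. If the action is trivial, then $\sigma(X)=0$. So let $B$ be nontrivial, irreducible and of finite dimension. If $X$ has a nonzero divisible submodule, then $X=B$ and again $\sigma(X)=0$. Otherwise $X$ is free. As $I$ acts nilpotently on $X/pX$, we have $\sigma(X)\leq\dim B$, and the image of $\Gamma$ lies in a pro-$p$ subgroup of $\operatorname{GL}(X)$. Replace $\Gamma$ by this image. It suffices to find an element with no nonzero fixed vector, for then $\dim B\leq\rho$.

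Let $A$ be a nontrivial abelian normal subgroup of $\Gamma$. If $A$ is finite, then it is a $p$-group on which $\Gamma$ acts as a $p$-group. So it contains a nontrivial central element of $\Gamma$, and this element has no fixed vector by irreducibility. Suppose $A$ is infinite. By Clifford's theorem, $B$ is a direct sum of conjugate simple $\Q_pA$-modules. Their kernels are conjugate and have trivial intersection, so all have infinite index in $A$. A group is not a finite union of subgroups of infinite index \cite{Neu}. An element of $A$ outside all these kernels has no fixed vector.
\end{proof}

\begin{lemma}\label{speed}
Given $k$, $K$ and $\varepsilon>0$, there are arbitrarily large integers $s$ with the following property. Let $G$ have derived length at most $k$, let $V$ be a $G$-module, and suppose $b(V)\leq\rho j$, where $j\geq s$ is an integer and $0\leq\rho\leq K$. Then for every integer $n\geq(\rho+\varepsilon)s$,
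$$I^np^jV\subseteq p^{j+s}V\qquad\text{and}\qquad I^nV[p^{j+s}]\subseteq V[p^j].$$
\end{lemma}

\begin{proof}
The module $V^\vee=\operatorname{Hom}(V,\Q/\Z)$ has $b(V^\vee)=b(V)$, and the annihilator of $p^jV^\vee$ is $V[p^j]$. So the second inclusion follows from the first one for $V^\vee$. We prove the first for $s=m!$ and all large $m$.

Suppose there are counterexamples $(G_m,V_m,j_m,\rho_m)$ for infinitely many $m$. Fix a nonprincipal ultrafilter on this set of indices, and let $\rho$ be the limit of the $\rho_m$ along it. Put $Y_m=p^{j_m-m}V_m$. Let $\Gamma$ and $Y$ be the ultraproducts of the $G_m$ and of the $Y_m$. Then $\Gamma$ is soluble and $Y$ is a $\Z_p\Gamma$-module.

Let $t\geq1$. The module $Y_m/p^tY_m$ is a quotient of $p^{it}V_m/p^{(i+1)t}V_m$ for $0\leq i\leq(j_m-m)/t$. By Lemma~\ref{basic}(1),
$$b(Y_m/p^tY_m)\leq t\rho_m\,\frac{j_m}{j_m-m}.$$
The right side tends to $t\rho$, since $j_m\geq m!$. Hence $|(\gamma-1)(Y/p^tY)|\leq p^{t\rho}$ for all $\gamma\in\Gamma$. By Lemma~\ref{basic}(2) with $t=1$, some power of $I_\Gamma$ maps $Y$ into $pY$.

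Let $T$ be the torsion submodule of $Y$, let $Y'=Y/T$, and let $X=Y'/\bigcap_tp^tY'$. Then $X$ is torsion-free and $\bigcap_tp^tX=0$. Let $E\subseteq(\gamma-1)X$ be a free submodule of finite rank $r$. Its saturation in $X$ has rank $r$ and no nonzero divisible submodule, so it is free. Thus there is a constant $t_0$ with $E\cap p^tX\subseteq p^{t-t_0}E$ for all $t\geq t_0$. It follows that
$$p^{r(t-t_0)}\leq|(\gamma-1)(X/p^tX)|\leq p^{t\rho},$$
and so $r\leq\rho$.

By Lemma~\ref{lattice} there are $n_0$ and $s_0$ with $n_0<(\rho+\varepsilon/2)s_0$ and $I_\Gamma^{n_0}Y\subseteq p^{s_0}Y+T$. We deduce that, for almost all $m$,
\begin{equation}\label{transfer}
I_{G_m}^{n_0}\,p^mY_m\subseteq p^{m+s_0}Y_m.
\end{equation}
Indeed, otherwise we could choose, for almost all $m$, an element $z_m$ of the form $(g_1-1)\cdots(g_{n_0}-1)y$, with $g_i\in G_m$ and $y\in Y_m$, such that $p^mz_m\notin p^{m+s_0}Y_m$. The resulting element of $I_\Gamma^{n_0}Y$ would not lie in $p^{s_0}Y+T$.

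For almost all $m$ we also have $s_0\mid m!$ and $n_0/s_0<\rho_m+\varepsilon$. Applying (\ref{transfer}) $m!/s_0$ times shows that $(G_m,V_m,j_m,\rho_m)$ is not a counterexample.
\end{proof}

The last lemma is an application of Lazard's correspondence between uniform groups and powerful Lie lattices \cite[Chapter~9]{DDMS}. We give the argument in the form needed here.

\begin{lemma}\label{linear}
Let $G$ have class $c\geq1$, and let $p^a\geq p^2c$. There is a $G$-module $V$ with $b(V)\leq b(G)$ such that $\ell(G^{p^m})\leq\ell(p^{m-a}V)$ for all $m\geq a$, where $G$ acts on $G^{p^m}$ by conjugation.
\end{lemma}

\begin{proof}
Suppose $G$ has $d$ generators. Let $\mathfrak f$ be the free nilpotent Lie algebra of class $c$ on $d$ generators over $\Q_p$, made into a group by the Baker--Campbell--Hausdorff product $*$. The closed subgroup $\mathcal F$ generated by the free generators is the free pro-$p$ group of class $c$. So there is a continuous epimorphism $\pi:\mathcal F\to G$.

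Let $H$ be the $\Z_p$-span of the elements $p^ag=g^{p^a}$ with $g\in\mathcal F$. It is finitely generated, since $\mathcal F$ is compact. Conjugation by $g$ is the linear map $\operatorname{Ad}g=\exp(\operatorname{ad}g)$, and
$$\operatorname{ad}g=\sum_{1\leq i<c}(-1)^{i-1}(\operatorname{Ad}g-1)^i/i.$$
Therefore $[H,M]\subseteq p^2M$ for every $\mathcal F$-invariant submodule $M$ of $H$. The term of degree $n$ in the Baker--Campbell--Hausdorff series is a combination of left-normed Lie monomials with coefficients in $p^{-(n-1)}\Z_p$ \cite[Chapter~II, \S8]{Bou}. Thus for $h\in H$ and $u\in M$,
$$h*u\in h+u+pM,\qquad(-h)*(h+u)\in u+pM.$$
It follows that $M$ is a pro-$p$ group under $*$, that $h*M=h+M$, and that $pM$ is the Frattini subgroup of $M$. In particular, a set that spans $M$ also generates it as a topological group.

Applied to $M=H$, this shows that $H\leq\mathcal F$ and $\pi(H)=G^{p^a}$. Applied to the span of $H_0=H\cap\ker\pi$, it shows that $H_0$ is a submodule. Let $V=H/H_0$. Then $\pi$ induces an $\mathcal F$-equivariant bijection from $V$ to $G^{p^a}$. So $V$ is a $G$-module, and counting fixed points gives $b_V(x)=b_{G^{p^a}}(x)\leq b_G(x)$.

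This bijection takes submodules to normal subgroups, and their cosets to cosets. It therefore takes factors with trivial action to central factors. The image of $p^{m-a}V$ contains all $p^m$-th powers of elements of $G$, and the last assertion follows.
\end{proof}

\section{Main results}

We first treat the two extreme situations: families of elementary modules in Proposition~\ref{elementary}, and modules that remain long after multiplication by a large power of $p$ in Proposition~\ref{padic}. Theorem~\ref{main} combines them and contains Theorems A and B. In the first proposition, the requirement that $x\in G^P$ is what makes the induction work.

\begin{proposition}\label{elementary}
Given $k\geq0$, $K\geq1$, $0<\varepsilon<1$ and a power $P$ of $p$, there is a positive integer $e=e(k,K,\varepsilon,P)$ with the following property. Let $G$ have derived length at most $k$, let $W_1,\ldots,W_q$ be elementary $G$-modules with $\ell(W_i)>e$, and let $\Lambda=\sum_i\ell(W_i)$. If $\sum_ib_{W_i}(x)\leq K\Lambda$ for all $x\in G$, then there is $x\in G^P$ with
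$$\sum_ib_{W_i}(x)\geq(1-\varepsilon)\Lambda.$$
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$, the choice $e=1$ forces $q=0$. Let $k\geq1$ and put $\eta=\varepsilon/6$. Starting from $L_0=1$, we define the following numbers recursively.
\begin{itemize}
\item $F_j$ is given by Lemma~\ref{block} for the parameters $KL_j/\eta$, $L_j$, $P$ and $\eta$.
\item $L_j'=\lceil F_jL_j/\eta\rceil$.
\item $P_j$ is a power of $p$ with $P_j\geq\max\{P,F_jL'_j\}$.
\item $L_{j+1}=\max\{L_j',\,e(k-1,K/\eta,\eta,P_j)\}$.
\end{itemize}
The sequence $L_j$ is increasing. We show that $e=L_J$ works, where $J=\lceil1/\eta\rceil$.

Let $A=G^{(k-1)}$, an abelian normal subgroup of $G$. By a {\it layer} we now mean a nonzero factor $I_A^tW_i/I_A^{t+1}W_i$. Each layer $Y$ is a $G/A$-module, and we call $\ell(Y)$ its {\it weight}. The total weight $\Omega$ of the layers is at least $\Lambda$. For some $j<J$, the layers with weight in $(L_j,L_{j+1}]$ have total weight at most $\eta\Omega$. Fix this $j$ and write $L$, $L'$, $F$ for $L_j$, $L'_j$, $F_j$. Call a layer {\it short} if its weight is at most $L$, and {\it long} if its weight exceeds $L_{j+1}$. If $\Omega_s$ and $\Omega_l$ are the total weights of the short and the long layers, then
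$$\Omega_s+\Omega_l\geq(1-\eta)\Omega.$$

We first deal with the short layers. Remove the layers of weight greater than $L'$. What remains falls into runs of consecutive layers of a single $W_i$. At most $\Omega/L'$ layers were removed, and $q\leq\Omega/L'$, so there are at most $2\Omega/L'$ runs. Cut each run into {\it blocks} of $F$ consecutive layers, with fewer than $F$ layers left over. The short layers left over have total weight at most $2\Omega FL/L'\leq2\eta\Omega$. We regard a block as the $G$-module $M=I_A^tW_i/I_A^{t+F}W_i$. Then $\ell(M)\leq FL'$, and there are at most $\Omega/F$ blocks.

By Lemma~\ref{basic}(1), $\sum_Mb_M(a)\leq K\Omega$ for all $a\in A$. Hence the mean of $b_M(a)$ exceeds $KLF/\eta$ for at most $\eta\Omega/(LF)$ blocks. The short layers in these blocks have total weight at most $\eta\Omega$. Lemma~\ref{block} applies to every other block. A short layer $Y$ has $\ell(Y)\leq\min\{\dim Y,L\}$, so summing over the blocks shows that some $a\in A$ satisfies
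\begin{equation}\label{short}
\sum_Mb_M(a^P)\geq\Omega_s-4\eta\Omega.
\end{equation}

Next we find $y\in G^{P_j}$ with
\begin{equation}\label{long}
\sum_{Y\text{ long}}b_Y(y)\geq\Omega_l-\eta\Omega.
\end{equation}
If $\Omega_l<\eta\Omega$, take $y=1$. Otherwise $\sum_{Y\text{ long}}b_Y(x)\leq K\Omega\leq(K/\eta)\Omega_l$ for all $x$. By the choice of $L_{j+1}$, the induction hypothesis applies to $G/A$ and the long layers. It gives a suitable element of $(G/A)^{P_j}$, which we lift to $G^{P_j}$.

Let $x=a^Py$, an element of $G^P$. The element $a$ acts trivially on every layer. The element $y$ acts trivially on every block $M$, because $g^{P_j}-1=(g-1)^{P_j}$ on $M$ and $\ell(M)\leq P_j$. The blocks and the long layers are distinct factors of chains of submodules of the $W_i$. So Lemma~\ref{basic}(1), (\ref{short}) and (\ref{long}) give
$$\sum_ib_{W_i}(x)\geq\Omega_s+\Omega_l-5\eta\Omega\geq(1-6\eta)\Omega\geq(1-\varepsilon)\Lambda.\qedhere$$
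\end{proof}

\begin{proposition}\label{padic}
Given $k$ and $\varepsilon,\delta\in(0,1)$, there is a constant $C$ with the following property. If $G$ has derived length at most $k$, $V$ is a $G$-module, and $b$ and $m$ are integers with $b\geq b(V)$ and $m\geq\delta b$, then
$$\ell(p^mV)\leq(1+\varepsilon)b+C.$$
\end{proposition}

\begin{proof}
Choose $0<\eta<1/2$ with $(1+\eta)/(1-\eta)+\eta\leq1+\varepsilon$. Put $K=2/\delta$, and let $s\geq1/\eta$ be given by Lemma~\ref{speed} for $k$, $K$ and $\eta$. By Lemma~\ref{basic}(2) we may assume that $b$ is so large that $\eta\delta b\geq2(s+1)$. In particular, $m\geq2s$. Each group $(x-1)V$ has order at most $p^b$, so $p^bIV=0$. Replacing $V$ by $IV$ lowers $\ell(p^mV)$ by at most one. Thus we may assume that $V=V[p^b]$.

For an integer $h$ with $m<h\leq b$, put
$$h^-=\lceil(1-\eta)h\rceil,\qquad n(h)=\lceil(1+\eta)sb/h^-\rceil.$$
Then $s\leq h^-$ and $h^-+s\leq(1-\eta/2)h$. The number $\rho=b/h^-$ lies in $[1,K]$, and $n(h)\geq(\rho+\eta)s$. Moreover,
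\begin{equation}\label{nh}
n(h)\leq(1+\varepsilon)b\,\frac sh,\qquad n(h)\leq n_0:=\lceil2sK\rceil.
\end{equation}
We apply Lemma~\ref{speed} with this $\rho$, first for $j=h^-$ and then for $j=h-s$. This gives
$$I^{n(h)}V\subseteq p^sV+V[p^{h^-}],\qquad I^{n(h)}V[p^h]\subseteq V[p^{h-s}].$$
Write an element of $I^{n(h)}V[p^h]$ as $p^sv+v'$ with $v'\in V[p^{h^-}]$. Both this element and $v'$ are killed by $p^{h-s}$, so $v\in V[p^h]$. Therefore
\begin{equation}\label{step}
I^{n(h)}V[p^h]\subseteq p^sV[p^h]+V[p^{h^-}].
\end{equation}

For integers $1\leq h\leq b$ and $u\geq0$, let $f(h,u)$ be the least $n\geq0$ such that $I^np^uV[p^h]\subseteq V[p^m]$. Let $d(h)$ be the number of times the map $h\mapsto h^-$ must be applied to reach a value at most $m$. Since $h^-\leq(1-\eta/2)h$ and $m\geq\delta b$, the number $d(h)$ is bounded in terms of $\eta$ and $\delta$. We claim that
$$f(h,u)\leq(1+\varepsilon)b\,\max\{0,1-u/h\}+n_0\,d(h).$$

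We use induction on $h-u$. If $h-u\leq m$, then $f(h,u)=0$. Otherwise $h>m$ and $u+s<h$, and (\ref{step}) gives
$$f(h,u)\leq n(h)+\max\{f(h,u+s),\,f(h^-,u)\}.$$
Passing from $(h,u)$ to $(h,u+s)$ lowers the claimed bound by $(1+\varepsilon)bs/h$. Passing to $(h^-,u)$ lowers it by at least $n_0$. By (\ref{nh}), both amounts are at least $n(h)$, which proves the claim. Since $\ell(p^mV)=f(b,0)$, the proposition follows.
\end{proof}

\begin{theorem}\label{main}
Given $k$ and $\varepsilon>0$, there is a constant $C$ with the following property. Let $G$ have derived length at most $k$, and let $N$ be either a $G$-module or the group $G$ with the conjugation action. Then
$$\ell(N)\leq(1+\varepsilon)\,b(N)+C.$$
\end{theorem}

\begin{proof}
Write $c=\ell(N)$ and $b=b(N)$. Choose $0<\eta<1/4$ such that $(1-\eta)(1-2\eta)(1+\varepsilon)\geq1$. Let $e=e(k,1,\eta,1)$ be given by Proposition~\ref{elementary}. We may assume that $b\leq c$ and that $c$ is large in terms of $k$ and $\eta$. Put
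$$m=\lfloor\eta c/e\rfloor,\qquad t=me+1.$$
Then $e+1\leq t\leq\eta c+1$ and $2t\leq c$. In both cases of the theorem, $N_i/N_j$ is abelian whenever $i\leq j\leq2i+1$.

For $i\geq t$, consider the condition
\begin{equation}\label{power}
N_{i+e}\leq N_i^{\,p}\,N_{i+e+1}.
\end{equation}
In terms of the module $M=N_i/N_{i+e+2}$, it says that $I^eM\subseteq pM+I^{e+1}M$. Multiplying by $I$, we see that (\ref{power}) for $i$ implies (\ref{power}) for $i+1$.

Suppose first that (\ref{power}) fails for $i=c-t$. It then fails for all $i$ with $t\leq i\leq c-t$. For these $i$, the elementary module $W_i=N_i/N_i^{\,p}N_{i+e+1}$ has $\ell(W_i)=e+1$. Take those $i$ in this range that are congruent to $t$ modulo $e+1$. The corresponding $W_i$ are distinct factors of a chain of invariant normal subgroups of $N$, and $\Lambda=\sum\ell(W_i)\geq c-2t$. Either some $x$ has $\sum b_{W_i}(x)>\Lambda$, or Proposition~\ref{elementary} applies. In either case Lemma~\ref{basic}(1) gives
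\begin{equation}\label{first}
(1-\eta)(c-2t)\leq b.
\end{equation}

Now suppose that (\ref{power}) holds for $i=c-t$. The group $M=N_{c-t}$ is a $G$-module with $\ell(M)=me+1$. By Nakayama's Lemma, $I^eM\subseteq pM$. Hence $0\neq I^{me}M\subseteq p^mM$. That is, $N_{c-t}^{\,q}\neq1$, where $q=p^m$.

For $i\geq t$ the section $N_i/N_{i+t+1}$ is abelian, so
$$N_{i+1}^{\,q}\leq[N_i^{\,q},G]\,N_{i+t+1}.$$
It follows by induction on $i$ that
$$N_i^{\,q}\leq[N_t^{\,q},\underbrace{G,\ldots,G}_{i-t}]\,N_{i+t}.$$
Taking $i=c-t$, we conclude that $\ell(N^{q})>c-2t$.

Put $\delta=\eta/(2e)$, and let $a$ be the least integer with $p^a\geq p^2c$. Since $c$ is large, $m-a\geq\delta c\geq\delta b$. If $N$ is a module, we apply Proposition~\ref{padic} to $N$ and $m$. If $N=G$, we apply it to the module $V$ of Lemma~\ref{linear} and to $m-a$. In both cases we obtain
\begin{equation}\label{second}
c-2t<\ell(N^q)\leq(1+\eta)b+C',
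\end{equation}
where $C'$ depends only on $p$, $k$ and $\eta$.

Each of (\ref{first}) and (\ref{second}) implies that $(1-2\eta)c-2\leq b/(1-\eta)+C'$. The theorem follows from the choice of $\eta$.
\end{proof}

Theorem A is the case $N=G$ of Theorem~\ref{main}, and Theorem B is the case of a module. We record what they say about centralizers and Jordan blocks.

\begin{corollary}\label{centralizer}
Given $k$ and $\varepsilon>0$, there is a constant $C$ such that every finite $p$-group $G$ of derived length at most $k$, class $c$ and order $p^{c+r}$ has an element $x$ with $|C_G(x)|\leq p^{r+\varepsilon c+C}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $b(G)\geq(1-\varepsilon)c-C$. Take an element of largest breadth.
\end{proof}

\begin{corollary}
Given $k$ and $\varepsilon>0$, there is a constant $C$ such that if $G$ has derived length at most $k$ and $V$ is a uniserial $\F_pG$-module of dimension $n$, then some element of $G$ has at most $\varepsilon n+C$ Jordan blocks on $V$.
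\end{corollary}

\begin{proof}
Here $\ell(V)=n$, and $x$ has $n-b_V(x)$ Jordan blocks. Apply Theorem~\ref{main}.
\end{proof}

\section{Examples}

The examples in this section mark the limits of the results above. The first shows that Theorem A cannot be proved by averaging over the whole group. It also explains why modules of large exponent were treated separately.

\begin{example}\label{cyclotomic}
Let $\zeta$ be a primitive $p$-th root of unity, let $n\geq2$, and let $U=\Z[\zeta]/(1-\zeta)^n$. The metabelian group $U\rtimes\langle\zeta\rangle$ has class $n$. Its elements outside $U$ have breadth $n-1$, and those in $U$ have breadth at most $1$. So $c=b+1$, while the mean breadth is at most $(1-1/p)(n-1)+1/p$.

Now let $G=C_p\times C_p$. Let $W_0,\ldots,W_p$ be copies of $U$ on which $G$ acts through its $p+1$ quotients of order $p$. Then $\Lambda=\sum\ell(W_i)=(p+1)n$. Each $x\in G$ acts trivially on some $W_i$, so $\sum b_{W_i}(x)<\frac p{p+1}\Lambda$. Thus Proposition~\ref{elementary} fails for modules that are not elementary, even when $G$ is abelian.
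\end{example}

The next example shows that the error term in Theorem B is unbounded.

\begin{example}\label{root}
{\it For each power $q>1$ of $p$ there are a metabelian $p$-group $G$ and an elementary $G$-module $V$ with $\ell(V)=pq^2$ and $b(V)\leq pq^2-q$.}

Let $\sigma$ be the automorphism $t\mapsto t/(1-t)$ of $\F_p[[t]]$, which has order $p$. Let $U=\F_p[[t]]/(t^{pq})$. Let $A$ be the image in $U^\times$ of the group of all $u\in1+t\F_p[[t]]$ with $u\,\sigma(u)\cdots\sigma^{p-1}(u)=1$. It contains $\sigma(t)/t=1/(1-t)$. Let $V$ be the direct sum of $q$ copies of $U$, and let $D$ be the direct product of $q$ copies of $A$, acting on $V$ by multiplication. Define
$$\tau(u_1,\ldots,u_q)=(\sigma u_q,u_1,\ldots,u_{q-1}).$$
Then $G=D\langle\tau\rangle$ is a metabelian $p$-group, and $\tau^q$ acts as $\sigma$ in each coordinate.

The operator $(\tau-1)^{q-1}$ takes $(t^i,0,\ldots,0)$ to $(t^i,\ldots,t^i)$ modulo $t^{i+1}V$. If $a=(1/(1-t),1,\ldots,1)$, then $a-1$ takes the latter vector to $(t^{i+1},0,\ldots,0)$ modulo $t^{i+2}V$. Hence $\ell(V)=\dim V=pq^2$.

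Let $x\in D\tau^j$. If $q$ divides $j$, then $x$ preserves each of the $q$ summands, so $\dim C_V(x)\geq q$. Otherwise, let $o$ be the order of the permutation of the summands induced by $x$. Then $x^o\in D\sigma^i$ with $p\nmid i$, and the norm condition gives $x^{op}=1$. So all Jordan blocks of $x$ have size at most $pq$, and again $\dim C_V(x)\geq q$.
\end{example}

The proof of Lemma~\ref{branches} depends on the $p$-th powers of the elements of $A$. A Lie algebra of operators need not contain $p$-th powers, and the last example shows that the analogue of Theorem B then fails by a constant factor.

\begin{example}\label{Lie}
Let $\lambda_0,\ldots,\lambda_p$ be pairwise nonproportional linear forms on $\F_p^2$. Let $n=(p+1)m$, and let $V$ have basis $v_0,\ldots,v_n$. Let $z\in\F_p^2$ act by $v_n\mapsto0$ and $v_i\mapsto\lambda_{\lfloor i/m\rfloor}(z)\,v_{i+1}$ for $i<n$. Let $\mathfrak g$ be the Lie algebra generated by these operators. Some product of $n$ elements of $\mathfrak g$ is nonzero on $V$.

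For $0\leq j\leq p$, consider the subquotient of $V$ with basis $v_{jm},\ldots,v_{(j+1)m}$. The generators act on it as multiples of one operator, so $[\mathfrak g,\mathfrak g]$ acts on it as zero. Hence $[\mathfrak g,\mathfrak g]$ is nilpotent of class at most $p+1$, and the derived length of $\mathfrak g$ is bounded independently of $m$. The kernels of the $\lambda_j$ cover $\F_p^2$, so each element of $\mathfrak g$ acts as zero on one of these subquotients. Its rank on $V$ is therefore at most $n-m=\frac p{p+1}n$.
\end{example}

\end{document}
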